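\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}
\newcommand{\Td}{\operatorname{Td}}\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\fp}{\operatorname{f.p.}\!\int}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\wh}{\widehat}
\newtheorem*{main}{Main theorem}
\newtheorem{theo}{Theorem}\newtheorem{lemma}{Lemma}

\begin{document}
\title{Analytic torsion of toric manifolds and projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
\textit{We compute the analytic torsion of every projective toric manifold with an invariant K\"ahler metric, and the torsion forms of the associated fibrations in all degrees. This gives closed formulas for projective bundles of any rank and for Hirzebruch surfaces in any K\"ahler class.}

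\section{Introduction}

The holomorphic torsion of Ray and Singer \cite{RS} is a combination of regularized determinants of Dolbeault Laplacians. Representation theory gives its value on projective spaces \cite{GS91} and on other homogeneous spaces \cite{K95,KK}. Mourougane \cite{Mo} left the homogeneous setting by means of the arithmetic Riemann--Roch theorem. For one metric on each Hirzebruch surface $S_n$, he found
\begin{equation}\label{mou}
\tau(S_n)-\log\Vol(S_n)=\frac{n\log(n+1)}{24}-\frac n6+2\tau(\PP^1),
\end{equation}
and he computed the torsion form of $S_n\to\PP^1$. K\"ohler \cite{K22} later obtained the torsion forms of all $\PP^1$-bundles $\PP(V)$; see \cite{K26} for their asymptotics. The introduction of \cite{K22} records the computation for projective bundles as an open problem raised by Bismut. To our knowledge it has remained open for fibres of dimension at least two. On general toric manifolds, Hajli \cite{Ha} proved inequalities for the torsion.

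We treat all toric manifolds, all invariant K\"ahler metrics and all degrees. The torsion forms of the fibrations with toric fibre $(X,E)$ are given by one power series $\tau(X,E;\xi)$ on the Lie algebra of the torus. Its constant term is the analytic torsion of $(X,E)$. Put
$$\td(t)=\frac t{1-e^{-t}},\qquad
R(t)=\sum_{j\ \mathrm{odd}}\Big(2\zeta'(-j)+\zeta(-j)\sum_{i=1}^j\frac1i\Big)\frac{t^j}{j!},$$
and let $\Td$ and $R$ be the corresponding multiplicative and additive classes. If $f$ has simple poles at $0$ and $L$, the finite part $\fp_0^Lf$ is the constant $C_0$ in $\int_\varepsilon^{L-\varepsilon}f=C_1\log\varepsilon+C_0+o(1)$. We prove

\begin{main}
\textup{(i)} Let $X$ be a smooth projective toric variety, and $E$ an equivariant vector bundle defined over $\Z$, for instance any line bundle. Give them a K\"ahler metric and a Hermitian metric invariant under the compact torus and under complex conjugation. With $\Phi=\Td(TX)\ch(E)$,
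\begin{align*}
\tau(X,E;\xi)={}&\sum_{\dim F>0}w_F\int_{X_F}\log|\chi^{m_F}|^2\,\Phi_\xi+\sum_v w_v\dot\Phi_v\\
&-\int_X\big(\Phi R(TX)\big)_\xi+\sum_m e^{\la m,\xi\ra}\log\|\sigma_m\|^2_{L^2}.
\end{align*}
Here $F$ and $v$ run over the faces and the vertices of the polytope, $\Phi_\xi$ is the equivariant Chern--Weil form, $m_F$, $w_F$, $\dot\Phi_v$ are the elementary quantities of Section~\ref{action}, and $\sigma_m$ generates the determinant of the weight $m$ part of the cohomology of $E$ over $\Z$.

\textup{(ii)} Let $V$ be a Hermitian holomorphic bundle of rank $r+1$ on a complex manifold, with Chern roots $\xi_0,\dots,\xi_r$. Let $\pi$ be the projection of the bundle $\PP(V)$ of its rank one quotients, with the Fubini--Study metrics. For every $\ell\in\Z$, the torsion form of $\OO(\ell)$ is
\begin{align*}
\tau_\pi(\OO(\ell))={}&\sum_{i<j}\fp_0^1
\frac{e^{\ell y}\td(y-\lambda)\prod_{l\ne i,j}\big((\lambda-\xi_l)\td(y-\xi_l)\big)}{P'(\xi_i)P'(\xi_j)}\,\frac{dt}{t(1-t)}\\
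&-\sum_i\frac{e^{\ell\xi_i}\sum_{j\ne i}R(\xi_i-\xi_j)}{\prod_{j\ne i}(1-e^{\xi_j-\xi_i})}
+B_\ell(\xi)-(-1)^re^{-c_1(V)}B_{-\ell-r-1}(-\xi),
\end{align*}
where $P(t)=\prod_i(t-\xi_i)$, $\lambda=(1-t)\xi_i+t\xi_j$, $y=t\xi_i+(1-t)\xi_j$, and
$$B_p(\xi)=\sum_{m\in\mathbb N^{r+1},\ |m|=p}e^{\la m,\xi\ra}\log\frac{m_0!\cdots m_r!}{(p+r)!}\qquad(B_p=0\text{ for }p<0).$$

\textup{(iii)} Give $S_n$, $n\geq1$, the $U(2)$-invariant K\"ahler metric with momentum profile $\Theta$ on $[0,L]$ whose two invariant sections have areas $A_0$ and $A_1=A_0+nL$ \textup{(Section~\ref{hirz})}. Then
\begin{align*}
\tau(S_n)-\log\Vol(S_n)={}&\frac23-8\zeta'(-1)-\frac n{24}\log\frac{A_1}{A_0}-\frac16\log(A_0A_1)\\
&-\frac1{12}\fp_0^L\frac{1+\Theta'^2}{\Theta}\,ds+\frac n{12}\int_0^L\frac{n\Theta'^2-2\Theta'}{A_0+ns}\,ds .
\end{align*}
\end{main}

The identities (i) and (ii) are read one homogeneous degree in $\xi$ at a time. It is part of the statement that each component of the right-hand side is a polynomial. In (i), no Bott--Chern class remains to be found. If $E$ is a nef line bundle, the $\sigma_m$ are its monomial sections. If $E$ has higher cohomology, the last sum involves norms of harmonic forms, and it is the Quillen metric which is explicit.

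The case $r=1$ of (ii) is K\"ohler's theorem. The case $A_0=L=1$, $\Theta=s(1-s)$ of (iii) is \eqref{mou}. Part (iii) comes from a short formula for all toric surfaces (Theorem~\ref{surf}). It implies that the torsion takes every real value in every K\"ahler class of every compact K\"ahler surface (Theorem~\ref{unb}).

As in \cite{Mo}, we use the arithmetic Riemann--Roch theorem and the Berthomieu--Bismut formula to pass from torsion to arithmetic characteristic numbers. We compute these numbers by cutting with characters of the torus, on a family of copies of $X$ over a projective space. Characters are used in this way for equivariant Chow groups \cite{Br} and for toric heights \cite{Ma,BPS}. An earlier arithmetic localization formula is due to K\"ohler and Roessler \cite{KR}. It involves Bismut's equivariant Bott--Chern current, as does the proof in \cite{K22}; we do not use this current.

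\section{Preliminaries}

\subsection{With the torus action}\label{action}
Let $T$ be a split torus with character lattice $M$ and dual lattice $N$. Let $X$ be the smooth projective toric scheme over $\Z$ attached to a polytope $\Delta\subset M_\R$ of dimension $r$. We allow $r<\operatorname{rk}M$, and the K\"ahler class need not be that of $\Delta$. A face $F$ gives a smooth toric subscheme $X_F$ and a lattice $M_F=M\cap\operatorname{span}(F-F)$. For $m\in M_F$, the character $\chi^m$ is a rational function on $X_F$, and
\begin{equation}\label{div}
\operatorname{div}\chi^m=\sum_G\nu_{F,G}(m)X_G,
\end{equation}
where $G$ runs over the facets of $F$ and $\nu_{F,G}:M_F\to\Z$ is the primitive inner normal. We extend $\nu_{F,G}(m)$ and $\log|\chi^m|^2$ linearly to real $m$. Weights are normalized so that $\chi^m$ has weight $m$.

We write $dd^c=\frac i{2\pi}\partial\bar\partial$. Let $E$ be as in the main theorem, with Chern connection $\nabla$. An element $\xi\in N_\R$ generates a holomorphic vector field $Z$ with $Z\chi^m=\la m,\xi\ra\chi^m$. The equivariant curvature of $E$ is
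$$\Omega_\xi(E)=\tfrac i{2\pi}\nabla^2+\mathcal L_Z-\nabla_Z .$$
To make it explicit on the open orbit of $X_F$, take a basis $(b_j)$ of $M_F$ and put $z_j=\chi^{b_j}$, $u_j=\log|z_j|^2$. Choose a frame of weight vectors in which weights congruent modulo $M_F$ are equal. Its Gram matrix is a function $h(u)$. If $W_\xi$ is the diagonal matrix of the weights evaluated at $\xi$, then
\begin{equation}\label{curv}
\Omega_\xi(E)=W_\xi+\sum_j\la b_j,\xi\ra\Gamma_j+\frac i{2\pi}\sum_{j,l}\frac{\partial\Gamma_j}{\partial u_l}\frac{dz_j}{z_j}\wedge\frac{d\bar z_l}{\bar z_l},
\qquad \Gamma_j=-h^{-1}\frac{\partial h}{\partial u_j}.
\end{equation}

Let $\Phi$ be a rational polynomial or power series in the Chern classes of $TX$ and $E$, viewed as an invariant function of two matrices. Its value on the two equivariant curvatures is the form $\Phi_\xi$. At a vertex $v$, take $\Z$-bases of weight vectors of the two fibres, with Gram matrices $h_v$, and set
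$$\dot\Phi_v=\frac d{d\varepsilon}\Big|_{\varepsilon=0}\Phi(W_\xi-\varepsilon\log h_v).$$

We say that $\xi$ is generic if it is constant on no edge of $\Delta$. For such a $\xi$ and each face $F$ of positive dimension, choose any $m_F\in M_F\otimes\R$ with $\la m_F,\xi\ra=1$. Define
\begin{equation}\label{rec}
\Lambda_v(\Phi)=\dot\Phi_v,\qquad
\Lambda_F(\Phi)=\int_{X_F}\log|\chi^{m_F}|^2\,\Phi_\xi-\sum_G\nu_{F,G}(m_F)\Lambda_G(\Phi).
\end{equation}
Define also $w_\Delta=1$ and $w_G=-\sum_F\nu_{F,G}(m_F)w_F$, the sum being over the faces $F$ of which $G$ is a facet. Unwinding \eqref{rec} gives
$$\Lambda_\Delta(\Phi)=\sum_{\dim F>0}w_F\int_{X_F}\log|\chi^{m_F}|^2\,\Phi_\xi+\sum_vw_v\dot\Phi_v .$$

\subsection{With the associated fibrations}
A holomorphic principal $T$-bundle on a manifold, with a reduction to the compact torus, is a family of Hermitian line bundles $\mathcal M^m$ multiplicative in $m\in M$. Here $\mathcal M^m$ is the bundle associated with the module of weight $m$. Let $\pi$ be the projection of the associated fibration $Y$ with fibre $X$. The $X_F$ give subfibrations $Y_F$, and $TX$ and $E$ give Hermitian bundles $T_\pi$ and $E_Y$. The character $\chi^m$, $m\in M_F$, becomes a rational section of $\pi^*\mathcal M^{-m}$ on $Y_F$. Its norm is $|\chi^m|$ when a fibre is identified with $X$ by a unitary frame.

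Take local holomorphic frames of the $\mathcal M^m$, multiplicative in $m$, with squared norms $e^{-\la m,\varphi\ra}$, such that $\varphi$ and $d\varphi$ vanish at a given point. The Gram matrix of $E_Y$ is $e^{-W_\varphi}h(u+\varphi)$. Differentiating it and comparing with \eqref{curv}, we recover a standard fact: along the fibre over this point, the Chern--Weil form of $\Phi(T_\pi,E_Y)$ is $\Phi_\xi$, with $\la m,\xi\ra$ replaced by $c_1(\mathcal M^m)$.

Now fix $\xi\in N$. We take as base $\PP^k_\Z$, with $\mathcal M^m=\OO(\la m,\xi\ra)$ and the Fubini--Study metrics. We get smooth projective $\Z$-schemes $Y_k\supset Y_{k,F}$. Let $x$ and $\wh x$ be the Chern form and the arithmetic Chern class of $\OO(1)$. For $\Phi$ homogeneous of degree $d$, and $g=1$ or $g=\log|\chi^m|^2$, integration along the fibres of $Y_{k,F}$ gives the equality of forms
\begin{equation}\label{fibre}
\pi_*\big(g\,\Phi(T_\pi,E_Y)\big)=x^{d-\dim F}\int_{X_F}g\,\Phi_\xi .
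\end{equation}

\subsection{Some arithmetic characteristic numbers}
We use the arithmetic Chow groups with rational coefficients and the map $a$ of \cite{So}. For a class $\wh\alpha$ of top degree on $\mathcal Z$, let $D(\wh\alpha|\mathcal Z)$ be twice its arithmetic degree, so that $D(a(\eta)|\mathcal Z)=\int_{\mathcal Z(\C)}\eta$. If $s$ is a nonzero rational section of a Hermitian line bundle $\mathcal L$, and $\wh\alpha$ has curvature form $\alpha$, then \cite[\S2.3]{BoGS}
\begin{equation}\label{ind}
D(\wh\alpha\,\wh c_1(\mathcal L)|\mathcal Z)=D(\wh\alpha|\operatorname{div}s)-\int_{\mathcal Z(\C)}\log\|s\|^2\,\alpha .
\end{equation}
Put $\eta_k=D(\wh x^{k+1}|\PP^k)$ and $\wh\Phi=\wh\Phi(T_\pi,E_Y)$. For $k<0$ we agree that $Y_k$ is empty and $\eta_k=0$.

\begin{lemma}\label{loc}
Let $\xi\in N$ be generic and let $\Phi$ be homogeneous of degree $r+k+1\geq1$. Then
$$D(\wh\Phi|Y_k)=\Lambda_\Delta(\Phi)+\eta_k\int_X\Phi_\xi .$$
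In particular $\Lambda_\Delta(\Phi)$ does not depend on the $m_F$, and it vanishes if $\deg\Phi\leq r$.
\end{lemma}

\begin{proof}
Let $p=r+k$ and $I_F=D(\wh\Phi\,\wh x^{\dim F}|Y_{p,F})$. We compute $I_\Delta$ in two ways.

First apply \eqref{ind} to the section $\chi^m$ of $\pi^*\OO(-\la m,\xi\ra)$. By \eqref{div} and \eqref{fibre},
$$-\la m,\xi\ra I_F=\sum_G\nu_{F,G}(m)I_G-\int_{X_F}\log|\chi^m|^2\,\Phi_\xi .$$
This is linear in $m$, so it holds for $m=m_F$. Thus the $I_F$ obey the recursion in \eqref{rec}.

On $Y_{p,v}=\PP^p$, the bundle $E_Y$ is the orthogonal sum of the $E_{v,m}\otimes\OO(\la m,\xi\ra)$, where the $E_{v,m}$ are the weight lattices of the fibre at $v$. Its arithmetic Chern character is
$$\sum_m\big(\operatorname{rk}E_{v,m}-a(\log\det h_{v,m})\big)e^{\la m,\xi\ra\wh x},$$
and likewise for $T_\pi$. The product of the images under $a$ of two closed forms is zero. Hence $\wh\Phi$ restricts to $\Phi_\xi(v)\wh x^{p+1}+a(\dot\Phi_vx^p)$, and $I_v=\eta_p\Phi_\xi(v)+\dot\Phi_v$.

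The same sections show that $x\cdot[Y_{j,F}]=-\sum_G\nu_{F,G}(m_F)[Y_{j,G}]$ in the cohomology of $Y_j(\C)$, so that $x^r=\sum_vw_v[Y_{j,v}]$. Integrating against $\Phi$ for $j=p+1$, we get $\int_X\Phi_\xi=\sum_vw_v\Phi_\xi(v)$. Therefore
$$I_\Delta=\Lambda_\Delta(\Phi)+\eta_p\int_X\Phi_\xi .$$

Next apply \eqref{ind} to the last homogeneous coordinate $s_j$ of $\PP^j$, for $k<j\leq p$, $j\geq0$. On $\PP^j$ it gives $\eta_j-\eta_{j-1}=-\int\log\|s_j\|^2x^j$. On $Y_j$ it gives, by \eqref{fibre},
$$D(\wh\Phi\,\wh x^{j-k}|Y_j)-D(\wh\Phi\,\wh x^{j-k-1}|Y_{j-1})=(\eta_j-\eta_{j-1})\int_X\Phi_\xi .$$
Summing over $j$, we find $I_\Delta=D(\wh\Phi|Y_k)+(\eta_p-\eta_k)\int_X\Phi_\xi$. The lemma follows by comparison. For constant $\Phi$, the vanishing of $\Lambda_\Delta$ is clear.
\end{proof}

\section{Using the arithmetic Riemann--Roch theorem}

\subsection{On torsion and torsion forms}
The metric $(g_{j\bar l})$ on $TX$ has K\"ahler form $\omega=\frac i{2\pi}\sum g_{j\bar l}\,dz_j\wedge d\bar z_l$. Volumes and $L^2$ norms are taken with $\omega^r/r!$. Let $\zeta_q$ be the zeta function of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on $E$-valued $(0,q)$-forms. With the sign of \cite{Mo}, the torsion and the Quillen metric on $\lambda(E)=\det R\Gamma(X,E)$ are
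$$\tau(X,E)=\sum_q(-1)^qq\,\zeta_q'(0),\qquad \|\cdot\|_Q^2=e^{-\tau(X,E)}\|\cdot\|^2_{L^2}.$$
We omit $E$ when it is trivial. For the round metric of area one, $\tau(\PP^1)=\frac12-4\zeta'(-1)$.

Let $\pi$ be a K\"ahler fibration and $G$ a Hermitian bundle with locally free direct images. The torsion form $\tau_\pi(G)$ of Bismut and K\"ohler \cite{BK} is a form on the base, taken modulo $\operatorname{Im}\partial+\operatorname{Im}\bar\partial$. It depends only on the metrics of $T_\pi$ and $G$. We choose its sign so that its degree zero part is the torsion of the fibres. Then, with the $L^2$ metrics on the direct images,
\begin{equation}\label{ddc}
dd^c\tau_\pi(G)=\pi_*\big(\Td(T_\pi)\ch(G)\big)-\ch(R\pi_*G).
\end{equation}

We need the following result of Bismut and Goette \cite[\S2]{BG}, on which \cite{K22} also rests. Let a compact connected group $K$ act holomorphically and isometrically on $(X,E)$, with a moment map. Consider the fibration associated with a holomorphic principal $K_\C$-bundle with a reduction to $K$. Then its torsion form is the Chern--Weil form of an invariant power series on the Lie algebra, which depends only on $(X,E)$ and the metrics.

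For the compact torus, this series is our $\tau(X,E;\xi)$: replacing $\la m,\xi\ra$ by $c_1(\mathcal M^m)$ in it gives $\tau_\pi(E_Y)$. In particular, the value at $\xi\in N$ of its component of degree $k$ is $\int_{\PP^k}\tau_\pi(E_Y)$, for the fibration $Y_k\to\PP^k$.

\subsection{On direct images over a projective space}
For $Y_k\to\PP^k$, we have an orthogonal decomposition $R^q\pi_*E_Y=\bigoplus_mH^q(X,E)_m\otimes\OO(\la m,\xi\ra)$. Let $\epsilon_m=\sum_q(-1)^q\operatorname{rk}H^q(X,E)_m$. Then
\begin{equation}\label{chR}
\wh\ch(R\pi_*E_Y)=\sum_m\big(\epsilon_m-a(\log\|\sigma_m\|_{L^2}^2)\big)e^{\la m,\xi\ra\wh x}.
\end{equation}
The orders of the torsion subgroups of the cohomology are accounted for by the generator $\sigma_m$ of $\det R\Gamma(X,E)_m$. Write $\wh\Td{}^R=\wh\Td\cdot(1-a(R))$.

\begin{lemma}\label{arr}
On $\PP^k_\Z$, we have $\wh\ch(R\pi_*E_Y)+a(\tau_\pi(E_Y))=\pi_*\big(\wh\Td{}^R(T_\pi)\wh\ch(E_Y)\big)$.
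\end{lemma}

When $E$ is acyclic, this is a case of the theorem of Gillet, R\"ossler and Soul\'e \cite{GRS}. We include an argument which needs no acyclicity.

\begin{proof}
Let $\delta$ be the right-hand side minus the left-hand side. Its curvature vanishes by \eqref{ddc}. The Chow ring of $\PP^k_\Z$ injects into cohomology, so $\delta=a(\beta)$ for a real polynomial $\beta$ in $x$.

Give $Y=Y_k$ a K\"ahler metric, invariant under conjugation, which induces the metrics of the fibres. (Add a large multiple of $x$ to the closed form defined by $\omega$ and its moment map.) Let $G=E_Y\otimes\pi^*\OO(j)$. The theorem of Gillet and Soul\'e \cite[Theorem 7]{GS92} gives, for the Quillen metrics,
\begin{align*}
D(\wh c_1(\lambda(G)))&=D\big(\wh\Td{}^R(TY)\wh\ch(G)\,|\,Y\big),\\
D(\wh c_1(\lambda(R\pi_*G)))&=D\big(\wh\Td{}^R(T\PP^k)\wh\ch(R\pi_*G)\,|\,\PP^k\big).
\end{align*}
Let $\widetilde\Td$ be the Bott--Chern class for which $\wh\Td(TY)=\wh\Td(T_\pi)\pi^*\wh\Td(T\PP^k)-a(\widetilde\Td)$. By Berthomieu and Bismut \cite{BB}, with the signs of \cite[\S4.3]{Mo}, the canonical isomorphism $\iota:\lambda(R\pi_*G)\to\lambda(G)$ satisfies
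$$\log\|\iota\|_Q^2=-\int_{\PP^k}\Td(T\PP^k)\tau_\pi(G)+\int_Y\widetilde\Td\,\ch(G).$$
As $\iota$ is defined over $\Z$, we have $D(\wh c_1(\lambda(G)))=D(\wh c_1(\lambda(R\pi_*G)))-\log\|\iota\|_Q^2$. We substitute the three formulas and use $\tau_\pi(G)=\tau_\pi(E_Y)e^{jx}$. The terms in $\widetilde\Td$ cancel, and there remains
$$\int_{\PP^k}\Td(T\PP^k)e^{jx}\beta=0 .$$
The classes $\Td(T\PP^k)e^{jx}$, $j\in\Z$, span the cohomology. Hence $\beta=0$.
\end{proof}

\subsection{Conclusion}
Let $\xi\in N$ be generic and $k\geq0$. Let $\Psi$ be the component of degree $r+k+1$ of $\Phi=\Td(TX)\ch(E)$. Apply $D$ to the component of degree $k+1$ in Lemma~\ref{arr}. By \eqref{chR}, \eqref{fibre} and Lemma~\ref{loc},
\begin{multline*}
\eta_k\sum_m\epsilon_m\frac{\la m,\xi\ra^{k+1}}{(k+1)!}-\sum_m\frac{\la m,\xi\ra^k}{k!}\log\|\sigma_m\|^2_{L^2}+\int_{\PP^k}\tau_\pi(E_Y)\\
=\Lambda_\Delta(\Psi)+\eta_k\int_X\Psi_\xi-\int_X\big([\Phi R(TX)]_{r+k}\big)_\xi .
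\end{multline*}
The two terms in $\eta_k$ are equal, by the Grothendieck--Riemann--Roch theorem for $Y_{k+1}\to\PP^{k+1}$. What is left is the component of degree $k$ of (i). The components of negative degree vanish by Lemma~\ref{loc}. The identity extends to rational generic $\xi$ by homogeneity. It extends to real generic $\xi$ by continuity, using $m_F/\la m_F,\xi'\ra$ at nearby points $\xi'$. This proves part (i).

\section{Using the tautological sequence}

We now evaluate (i) for $X=\PP^r$ and $E=\OO(\ell)$, with $\omega=c_1(\OO(1))$. This will prove (ii), since an invariant series for $U(r+1)$ is determined by its restriction to the diagonal torus. Here $\Delta$ is the simplex whose vertices are the weights $e_0,\dots,e_r$ of the coordinates $X_0,\dots,X_r$. By symmetry we may assume $\xi_0<\dots<\xi_r$. We put $\mu_i=\|X_i\|^2$.

\subsection{On the equivariant forms}
Consider the sequence $0\to S\to\bigoplus_i\OO X_i\to\OO(1)\to0$. We have isometries $TX=S^*\otimes\OO(1)$ and $\det S\otimes\OO(1)=\bigotimes_i\OO X_i$. Hence $(\Td(TX)\ch(\OO(\ell)))_\xi$ is the value on $\Omega_\xi(S)$ of the symmetric series
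\begin{equation}\label{Phi}
e^{\ell y}\prod_{k=1}^r\td(y-\lambda_k),\qquad y=\sum_i\xi_i-\sum_k\lambda_k .
\end{equation}
So let $\Phi(\lambda_1,\dots,\lambda_r)$ be any symmetric polynomial, and $\Phi_\xi$ its value on $\Omega_\xi(S)$.

The degree zero part of $\Omega_\xi(S)$ is the compression of $\operatorname{diag}(\xi_i)$ to the hyperplane $S$. Its eigenvalues $\lambda_1\leq\dots\leq\lambda_r$ are the Gelfand--Tsetlin coordinates (see \cite{GuS,Ba}). They satisfy
\begin{equation}\label{GT}
\prod_k(t-\lambda_k)=\sum_i\mu_i\frac{P(t)}{t-\xi_i},\qquad\text{that is,}\qquad \mu_i=\frac{\prod_k(\xi_i-\lambda_k)}{P'(\xi_i)} .
\end{equation}
They identify the interior of $\Delta$ with that of the box $Q=\prod_k[\xi_{k-1},\xi_k]$. Let $\Pi(\lambda)=\prod_{k<l}(\lambda_l-\lambda_k)$, and define $\Pi(\xi)$ likewise.

\begin{lemma}\label{box}
The image on $Q$ of the top degree part of $\Phi_\xi$ is
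$$\frac{(-1)^r}{\Pi(\xi)}\,\frac{\partial^r(\Pi\Phi)}{\partial\lambda_1\cdots\partial\lambda_r}\,d\lambda .$$
\end{lemma}

\begin{proof}
In an orthonormal basis of $S$ at a point, the curvature part of $\Omega_\xi(S)$ has entries $\frac i{2\pi}\bar\theta_k\wedge\theta_l$. Here the $\theta_l$ are the components of the second fundamental form, and $\omega=\frac i{2\pi}\sum\theta_l\wedge\bar\theta_l$. View $\Phi$ as an invariant polynomial in a matrix, with partial derivatives $\partial_{kl}$. By Taylor's formula, the top degree part of $\Phi_\xi$ is
$$\frac1{r!}\Big(\frac i{2\pi}\sum_{k,l}\bar\theta_k\wedge\theta_l\,\partial_{kl}\Big)^r\Phi=(-1)^r\big(\det(\partial_{kl})\Phi\big)\frac{\omega^r}{r!}.$$
Harish-Chandra's formula for radial parts \cite{HC} gives $\det(\partial_{kl})\Phi=\Pi^{-1}\partial_{\lambda_1}\cdots\partial_{\lambda_r}(\Pi\Phi)$ on diagonal matrices.

The image of $\omega^r/r!$ on $\Delta$ is the Lebesgue measure of mass $1/r!$. By \eqref{GT}, the elementary symmetric functions of $\lambda$ are affine coordinates on $\Delta$. So the image on $Q$ is a constant multiple of $\Pi(\lambda)d\lambda$. Integrating the Vandermonde determinant row by row gives $\int_Q\Pi(\lambda)d\lambda=\Pi(\xi)/r!$. The constant is therefore $1/\Pi(\xi)$.
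\end{proof}

\subsection{On the logarithmic integrals}
For $i<j$, define the polynomial in one variable
$$f_{ij}(\lambda)=\frac{\xi_j-\xi_i}{P'(\xi_i)P'(\xi_j)}\,\Phi\big(\lambda,(\xi_l)_{l\neq i,j}\big)\prod_{l\ne i,j}(\lambda-\xi_l).$$
With $\rho_i=\Phi((\xi_l)_{l\ne i})/P'(\xi_i)$, we have
\begin{equation}\label{ends}
f_{ij}(\xi_j)=\rho_i,\qquad f_{ij}(\xi_i)=-\rho_j,\qquad f_{ij}(\xi_l)=0\quad(l\neq i,j).
\end{equation}
Finite parts on $[\xi_i,\xi_j]$ will be taken in the variable $t\in[0,1]$, where $\lambda=(1-t)\xi_i+t\xi_j$.

\begin{lemma}\label{log}
For every index $b$,
$$\int_{\PP^r}\log\mu_b\;\Phi_\xi=-\sum_{i<j}\fp_{\xi_i}^{\xi_j}\frac{f_{ij}(\lambda)}{\lambda-\xi_b}\,d\lambda .$$
\end{lemma}

\begin{proof}
Let $g(\lambda)=\log|\lambda-\xi_b|$. On polynomials in one variable, consider the linear forms
$$\delta_i(f)=\int_{\xi_0}^{\xi_i}(1+\varepsilon g)\,df+f(\xi_0)=f(\xi_i)+\varepsilon\int_{\xi_0}^{\xi_i}g\,df .$$
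By Lemma~\ref{box}, $\int\prod_k(1+\varepsilon g(\lambda_k))\,\Phi_\xi$ is the value of $\bigotimes_k(\delta_k-\delta_{k-1})$ on the antisymmetric polynomial $U=(-1)^r\Pi\Phi/\Pi(\xi)$. We may thus use the identity
$$\bigwedge_{k=1}^r(\delta_k-\delta_{k-1})=\sum_{i=0}^r(-1)^i\bigwedge_{l\ne i}\delta_l .$$
Now $(-1)^iU((\xi_l)_{l\neq i})=\rho_i$ and $(-1)^{i+j-1}U(\lambda,(\xi_l)_{l\ne i,j})=f_{ij}(\lambda)$. The terms of order $0$ and $1$ in $\varepsilon$ are therefore
$$\int\Phi_\xi=\sum_i\rho_i,\qquad \int\sum_kg(\lambda_k)\,\Phi_\xi=\sum_{i<j}\int_{\xi_i}^{\xi_j}g\,df_{ij}.$$

We integrate by parts, using \eqref{ends}. Each $\int g\,df_{ij}$ is $-\fp f_{ij}\,d\lambda/(\lambda-\xi_b)$ plus a boundary term. If $b\notin\{i,j\}$, then $f_{ij}$ vanishes at $\xi_b$ and this term is $g(\xi_j)\rho_i+g(\xi_i)\rho_j$. For a pair $\{i,b\}$, the function $g-g(\xi_i)$ is $\log t$ or $\log(1-t)$, and this term is $g(\xi_i)(\rho_i+\rho_b)$. The boundary terms add up to
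$$\sum_{i\ne b}g(\xi_i)\sum_j\rho_j=\log|P'(\xi_b)|\int\Phi_\xi .$$
Since $\log\mu_b=\sum_kg(\lambda_k)-\log|P'(\xi_b)|$ by \eqref{GT}, the lemma follows.
\end{proof}

\subsection{On the sum over the faces}
The Gram matrices of $TX$ and $\OO(\ell)$ at the vertices are identity matrices. So we must solve the recursion \eqref{rec} with $\Lambda_v=0$.

\begin{lemma}\label{edges}
With $q_{ij}(\lambda)=(\lambda-\xi_i)(\lambda-\xi_j)$, we have
$$\Lambda_\Delta(\Phi)=-\sum_{i<j}\fp_{\xi_i}^{\xi_j}\frac{f_{ij}(\lambda)}{q_{ij}(\lambda)}\,d\lambda .$$
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\Delta_c$ be the facet $\mu_c=0$. On the corresponding hyperplane, $S$ is the orthogonal sum of the analogous bundle on $\PP^{r-1}$ and of $\OO X_c$. The induction hypothesis applies to $\Phi(\,\cdot\,,\xi_c)$. Removing the index $c$ from the products in $f_{ij}$ multiplies it by $q_{ij}(\xi_c)/(\lambda-\xi_c)$, and this factor is zero if $c\in\{i,j\}$. Hence
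$$\Lambda_{\Delta_c}=-\sum_{i<j}\fp_{\xi_i}^{\xi_j}\frac{f_{ij}(\lambda)}{q_{ij}(\lambda)}\,\frac{q_{ij}(\xi_c)}{\lambda-\xi_c}\,d\lambda .$$
Take $m_\Delta=(e_r-e_0)/(\xi_r-\xi_0)$. By \eqref{rec} and Lemma~\ref{log},
\begin{align*}
(\xi_r-\xi_0)\Lambda_\Delta&=\int\log\frac{\mu_r}{\mu_0}\,\Phi_\xi-\Lambda_{\Delta_r}+\Lambda_{\Delta_0}\\
&=-\sum_{i<j}\fp_{\xi_i}^{\xi_j}\frac{f_{ij}}{q_{ij}}
\left(\frac{q_{ij}(\lambda)-q_{ij}(\xi_r)}{\lambda-\xi_r}-\frac{q_{ij}(\lambda)-q_{ij}(\xi_0)}{\lambda-\xi_0}\right)d\lambda .
\end{align*}
As $q_{ij}$ is monic of degree two, the bracket equals $\xi_r-\xi_0$.
\end{proof}

\subsection{Conclusion}
We have $-d\lambda/q_{ij}=dt/((\xi_j-\xi_i)t(1-t))$. So Lemma~\ref{edges}, applied to the homogeneous components of \eqref{Phi}, gives the first line of (ii). The integral involving $R$ is given by the formula $\int\Phi_\xi=\sum\rho_i$.

For $\ell\geq0$, the monomials form a basis of the cohomology, and
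$$\|X^m\|^2_{L^2}=\int_\Delta\mu^m\,d\mu=\frac{m_0!\cdots m_r!}{(\ell+r)!}.$$
For $-r\leq\ell<0$ there is no cohomology. For $\ell<-r$, Serre duality identifies $H^r(\OO(\ell))$ with the dual of $H^0(\OO(-\ell-r-1))\otimes\bigotimes_i\Z X_i$. It is defined over $\Z$, and it is an isometry with our normalization of $\omega$ (see \cite{GS91}). This gives the terms in $B$ and proves part (ii).

For $r=1$, we recover \cite[Theorem 1.1]{K22}, where the torsion has the opposite sign and $\PP(V)$ consists of lines. The harmonic numbers $\mathcal H_j$ in that formula come from
$$\fp_0^1\frac{(2t-1)^{2j+2}}{t(1-t)}\,dt=-2(2\mathcal H_{2j+1}-\mathcal H_j).$$
For $r=2$ and $\ell=0$, the series is symmetric and invariant under translation of the $\xi_i$. Evaluating it at $\xi=(-1,0,1)$, we find
$$\tau_\pi(\OO)=\frac{19}{16}-9\zeta'(-1)-\log2-\Big(\frac{11}{1920}+\frac{\zeta'(-1)+3\zeta'(-3)}2\Big)\big(c_1(V)^2-3c_2(V)\big)+\cdots$$

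\section{Using the anticanonical divisor}

\subsection{On toric surfaces}
On a surface, $\Td_3=c_1c_2/24$ is divisible by $c_1$. We get a shorter formula by cutting with the invariant anticanonical section instead of a character. Let $H$ be the Gram matrix of $z_1\partial_{z_1},z_2\partial_{z_2}$. For an edge $e$, let $N_e$ be the normal bundle of the curve $X_e$, let $L_e$ be its area and $z$ its toric coordinate. The function $H_e=\|z\partial_z\|^2$ depends only on the moment coordinate $s\in[0,L_e]$, which satisfies $ds=H_e\,d\log|z|^2$.

Lemma~\ref{arr} with $k=0$ and $E=\OO$ reads
$$24\big(\tau(X)-\log\Vol(X)\big)=D(\wh c_1\wh c_2|X)+(1-24\zeta'(-1))\int_Xc_1^2 .$$
The section $z_1\partial_{z_1}\wedge z_2\partial_{z_2}$ has divisor $\sum_eX_e$. By \eqref{ind},
$$D(\wh c_1\wh c_2|X)=\sum_eD(\wh c_2|X_e)-\int_X\log\det H\;c_2(TX).$$
The subtorus fixing $X_e$ splits $TX|_{X_e}$ as $TX_e\oplus N_e$, orthogonally and over $\Z$. Applying \eqref{ind} to $z\partial_z$, we get
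$$D(\wh c_2|X_e)=\sum_{v\in e}D(\wh c_1(N_e)|v)-\int_{X_e}\log H_e\;c_1(N_e).$$
The fibre of $N_e$ at $v$ is the tangent line of the other invariant curve through $v$. In the sum over all edges, we may therefore replace $N_e$ by $TX_e$ in the vertex terms. Finally $H_e(\varepsilon)\sim H_e(L_e-\varepsilon)\sim\varepsilon$, so that
$$\sum_{v\in e}D(\wh c_1(TX_e)|v)=-\log\|\partial_z\|^2(0)-\log\|\partial_{1/z}\|^2(\infty)=-\fp_0^{L_e}\frac{ds}{H_e}.$$
We have proved

\begin{theo}\label{surf}
For every invariant K\"ahler metric on a smooth projective toric surface,
\begin{align*}
24\big(\tau(X)-\log\Vol(X)\big)={}&(1-24\zeta'(-1))\int_Xc_1^2-\int_X\log\det H\;c_2(TX)\\
&-\sum_e\Big(\int_{X_e}\log H_e\;c_1(N_e)+\fp_0^{L_e}\frac{ds}{H_e}\Big).
\end{align*}
\end{theo}

For the Fubini--Study metric on $\PP^2$, the three terms are $9-216\zeta'(-1)$, $27/2$ and $6$. This agrees with the constant term found at the end of the previous section.

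\subsection{On Hirzebruch surfaces}\label{hirz}
Following Calabi \cite{Ca}, we write a $U(2)$-invariant K\"ahler form on $S_n$ as
$$\omega=dd^c\big(A_0\log(1+|z_1|^2)+f(\sigma)\big),\qquad \sigma=\log|z_2|^2+n\log(1+|z_1|^2).$$
The momentum profile is $\Theta=f''$, as a function of $s=f'\in[0,L]$. It can be any smooth function which is positive inside the interval, vanishes at the ends, and has $\Theta'(0)=1=-\Theta'(L)$. The K\"ahler class is given by $A_0>0$ and $L>0$, and the volume is $L(A_0+A_1)/2$. Put
$$t=\frac{|z_1|^2}{1+|z_1|^2},\quad A=A_0+ns,\quad p=\Theta',\quad q=\frac{n\Theta}A,\quad C=-2p+2npq-nq^2 .$$

We check in the appendix that $\det H=A\Theta\,t(1-t)$, and that the image of $c_2(TS_n)$ on $[0,1]\times[0,L]$ is $dt\,dC$. Since $C(0)=-2$ and $C(L)=2$, integration by parts gives
$$-\int\log\det H\;c_2=8-2\log(A_0A_1)+\int_0^L\frac{nC}A\,ds+\fp_0^L\frac{Cp}\Theta\,ds .$$
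On the two invariant sections, $H_e=A_it(1-t)$, and $c_1(N_e)$ has image $-n\,dt$ for $i=0$ and $n\,dt$ for $i=1$. Their contribution to the right-hand side of Theorem~\ref{surf} is
$$-n\log(A_1/A_0)-2\log(A_0A_1).$$
The two invariant fibres are exchanged by an isometry. On $z_1=0$, we have $H_e=\Theta$ and $\|\partial_{z_1}\|^2=A$, so $c_1(N_e)$ has image $-dq$. Together they contribute
$$-2\int_0^L\frac{np}A\,ds-2\fp_0^L\frac{ds}\Theta .$$
Using $q'=n(p-q)/A$, we find that the sum of the integrands is
$$\frac{nC}A+\frac{Cp}\Theta-\frac{2np}A-\frac2\Theta=-2\,\frac{1+p^2}\Theta+2n\,\frac{np^2-2p}A+nqq' .$$
The last term has integral zero, and $\int c_1^2=8$. This proves part (iii).

When $\Theta$ is a rational function, as it is for the extremal metrics of \cite{Ca}, the integrals are elementary. For instance, round fibres correspond to $\Theta=s(L-s)/L$. With $\kappa=(A_1+A_0)/(A_1-A_0)$, we get in every K\"ahler class
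\begin{align*}
\tau(S_n)-\log\Vol(S_n)={}&2\tau(\PP^1)+\frac{n\kappa-2}{12}\Big(\kappa\log\frac{A_1}{A_0}-2\Big)\\
&-\frac n{24}\log\frac{A_1}{A_0}-\frac16\log(A_0A_1L^2).
\end{align*}
The metric of \cite{Mo} has $A_0=L=1$. Then $n\kappa=n+2$, and this is \eqref{mou}.

\subsection{Remark on bounds}
On a compact curve, the torsion is bounded above in each K\"ahler class \cite{OPS}. The situation is different in dimension two.

\begin{theo}\label{unb}
Let $X$ be any compact K\"ahler surface. As the metric runs over any given K\"ahler class, $\tau(X)$ takes all real values.
\end{theo}

\begin{proof}
Near a point, a given K\"ahler form has a potential $|w|^2+O(|w|^3)$. Cutting off the remainder in a small ball, we get a K\"ahler form in the same class which is $dd^c|w|^2$ for $|w|^2<4\varepsilon$.

On $S_1$, put $w=(z_2,z_1z_2)$. Then $\sigma=\log|w|^2$ and $\omega=dd^cG(\sigma)$, with $G'=A$ and $G''=\Theta$. Take $A_0=\varepsilon$, $A_1=4\varepsilon$, and a profile $\Theta_0$ equal to $A$ on the interval $J$ where $2\varepsilon<A<3\varepsilon$. After a dilation of $w$, this metric is also $dd^c|w|^2$ on the shell $2\varepsilon<|w|^2<3\varepsilon$.

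The Legendre transform of $G$ has second derivative $1/\Theta_0$. Add to it a function $\psi\in C_c^\infty(J)$ such that $1/\Theta:=1/\Theta_0+\psi''$ is positive. This changes $G$ by a function with compact support in the shell. So the same change of potential can be made on $X$.

By the anomaly formula \cite[Theorem 1.23]{BGS}, the variation of the logarithm of the Quillen metric is the integral of a Bott--Chern form of the Todd class. This form depends locally on the two metrics and is supported in the shell. The $L^2$ metrics on the spaces $H^q(\OO)$ depend only on the K\"ahler class. Hence $\tau(X)$ and $\tau(S_1)$ vary by the same amount. We have
$$-\frac{1+\Theta'^2}\Theta+\frac{\Theta'^2-2\Theta'}A=\Big(\frac1A-\frac1\Theta\Big)(\Theta'-1)^2-\frac{2\Theta'}\Theta-\frac1A ,$$
so by (iii) this amount is
$$-\frac1{12}\int_J\psi''\,(\Theta'-1)^2\,ds .$$

Fix a small $\psi\neq0$; then $\psi''$ takes both signs. Let $\gamma\neq0$ be a smooth function with compact support in $\{\psi''>0\}$, and replace $\psi$ by $\psi+j^{-5/2}\gamma(s)\sin(js)$. As $j\to\infty$, the second derivatives converge uniformly, while the $L^2$ norm of $\Theta'$ on the support of $\gamma$ tends to infinity. Thus $\tau(X)\to-\infty$. With $\gamma$ supported in $\{\psi''<0\}$, we get $\tau(X)\to+\infty$. We conclude by the continuity of $\tau$ along segments of K\"ahler forms in the class.
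\end{proof}

\section{Appendix}

We compute $\det H$ and $c_2(TS_n)$ for the metrics of Section~\ref{hirz}. If $\omega=dd^c\varphi(u)$ on a toric surface, then $H$ is the Hessian of $\varphi$, and $\mu=\nabla\varphi$ is the moment map. The third derivatives of $\varphi$ are symmetric, so the matrices of \eqref{curv} are $(\Gamma_j)_{ab}=-\partial H_{bj}/\partial\mu_a$. By \eqref{curv}, the image of $c_2$ on the moment polygon is
$$\sum_{a,b}\big(d(\Gamma_1)_{aa}\wedge d(\Gamma_2)_{bb}-d(\Gamma_1)_{ab}\wedge d(\Gamma_2)_{ba}\big).$$
In our case $\mu_1=At$, $\mu_2=s$, and
$$H=\begin{pmatrix}At(1-t)+n^2t^2\Theta&nt\Theta\\ nt\Theta&\Theta\end{pmatrix},\qquad \det H=A\Theta\,t(1-t).$$
From $\partial t/\partial\mu_1=1/A$ and $\partial t/\partial\mu_2=-nt/A$, we derive
$$-\Gamma_1=\begin{pmatrix}1-2t+2ntq&q\\ *&nt(p-q)\end{pmatrix},\qquad
-\Gamma_2=\begin{pmatrix}q&0\\ nt(p-q)&p\end{pmatrix}.$$
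The entry $*$ is paired with $0$ and plays no role. The image of $c_2$ is thus
$$\big((-2+2nq)p'+2n(p-q)q'\big)\,dt\wedge ds=dt\wedge dC .$$

\begin{thebibliography}{BoGS}
\bibitem[Ba]{Ba} Yu. Baryshnikov, \emph{GUEs and queues}, Probab. Theory Related Fields 119 (2001).
\bibitem[BB]{BB} A. Berthomieu, J.-M. Bismut, \emph{Quillen metrics and higher analytic torsion forms}, J. reine angew. Math. 457 (1994).
\bibitem[BGS]{BGS} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles III}, Comm. Math. Phys. 115 (1988).
\bibitem[BG]{BG} J.-M. Bismut, S. Goette, \emph{Holomorphic equivariant analytic torsions}, Geom. Funct. Anal. 10 (2000).
\bibitem[BK]{BK} J.-M. Bismut, K. K\"ohler, \emph{Higher analytic torsion forms for direct images and anomaly formulas}, J. Algebraic Geom. 1 (1992).
\bibitem[BoGS]{BoGS} J.-B. Bost, H. Gillet, C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994).
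\bibitem[Br]{Br} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem[BPS]{BPS} J. I. Burgos Gil, P. Philippon, M. Sombra, \emph{Arithmetic geometry of toric varieties. Metrics, measures and heights}, Ast\'erisque 360 (2014).
\bibitem[Ca]{Ca} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982).
\bibitem[GRS]{GRS} H. Gillet, D. R\"ossler, C. Soul\'e, \emph{An arithmetic Riemann--Roch theorem in higher degrees}, Ann. Inst. Fourier 58 (2008).
\bibitem[GS1]{GS91} H. Gillet, C. Soul\'e, \emph{Analytic torsion and the arithmetic Todd genus}, with an appendix by D. Zagier, Topology 30 (1991).
\bibitem[GS2]{GS92} H. Gillet, C. Soul\'e, \emph{An arithmetic Riemann--Roch theorem}, Invent. Math. 110 (1992).
\bibitem[GuS]{GuS} V. Guillemin, S. Sternberg, \emph{The Gelfand--Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. 52 (1983).
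\bibitem[Ha]{Ha} M. Hajli, \emph{Sur une in\'egalit\'e fonctionnelle sur les vari\'et\'es toriques avec application \`a la torsion analytique holomorphe}, arXiv:1301.1798.
\bibitem[HC]{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. 79 (1957).
\bibitem[KK]{KK} C. Kaiser, K. K\"ohler, \emph{A fixed point formula of Lefschetz type in Arakelov geometry III}, Invent. Math. 147 (2002).
\bibitem[K1]{K95} K. K\"ohler, \emph{Holomorphic torsion on Hermitian symmetric spaces}, J. reine angew. Math. 460 (1995).
\bibitem[K2]{K22} K. K\"ohler, \emph{Analytic torsion forms for fibrations by projective curves}, arXiv:2208.14370.
\bibitem[K3]{K26} K. K\"ohler, \emph{The full asymptotic expansion of analytic torsion on homogeneous spaces}, arXiv:2602.08132.
\bibitem[KR]{KR} K. K\"ohler, D. Roessler, \emph{A fixed point formula of Lefschetz type in Arakelov geometry II: a residue formula}, Ann. Inst. Fourier 52 (2002).
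\bibitem[Ma]{Ma} V. Maillot, \emph{G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et fibr\'es en droites int\'egrables}, M\'em. Soc. Math. Fr. 80 (2000).
\bibitem[Mo]{Mo} C. Mourougane, \emph{Analytic torsion of Hirzebruch surfaces}, Math. Ann. 335 (2006); arXiv:math/0401029.
\bibitem[OPS]{OPS} B. Osgood, R. Phillips, P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. 80 (1988).
\bibitem[RS]{RS} D. B. Ray, I. M. Singer, \emph{Analytic torsion for complex manifolds}, Ann. of Math. 98 (1973).
\bibitem[So]{So} C. Soul\'e, D. Abramovich, J.-F. Burnol, J. Kramer, \emph{Lectures on Arakelov geometry}, Cambridge University Press, 1992.
\end{thebibliography}

\end{document}
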